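\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{{\rm e}}
\allowdisplaybreaks[1]

\begin{document}
\title{Monotonicity of the Separability Probability of High-Dimensional Random Induced States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random induced state on $\mathbb{C}^d\otimes\mathbb{C}^d$ is obtained from a uniformly distributed pure state by tracing out an environment of dimension $s$. Aubrun, Szarek and Ye found a threshold in $s$ between typical entanglement and typical separability, and left open whether the probability of separability is monotone in $s$. In this paper, this probability is shown to be strictly increasing on the whole full-rank range $s\geq d^2$, for all sufficiently large $d$. More precisely, its Gaussian quantile grows at least as fast as a constant multiple of $\sqrt{s}$. First, the derivative in $s$ is expressed through a linear spectral statistic and converted into an integral over the boundary of the separable cone. The sign of this integral is then determined by an asymptotic analysis that is uniform in $s$. Lastly, the result is applied to the entanglement threshold $s_*$, whose transition window is reduced from $o(s_*)$ to $O(\sqrt{s_*})$.
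\end{abstract}

\section{Introduction}

A state of a bipartite quantum system is separable if it is a mixture of product states, and entangled otherwise. The question of how likely a random state is to be separable goes back to~\cite{ZHSL}. The standard model is the induced measure~\cite{ZS}, in which the system $\mathbb{C}^d\otimes\mathbb{C}^d$ and an environment $\mathbb{C}^s$ are jointly in a uniformly distributed pure state. We write $p_d(s)$ for the probability that the reduced state of the system is separable.

Exact values of $p_d(s)$ are hard to obtain even for two qubits. The value $p_2(4)=8/33$ was established in~\cite{HK}, and values for other environments are computed in~\cite{Fixed}. In high dimension, the volume of the set of separable states was estimated in~\cite{AS06}. Aubrun, Szarek and Ye~\cite{ASY} then found a threshold $s_0(d)$, of order between $d^3$ and $d^3\log^2d$. For every fixed $\varepsilon>0$, the probability $p_d(s)$ is exponentially close to $0$ when $s\leq(1-\varepsilon)s_0$, and exponentially close to $1$ when $s\geq(1+\varepsilon)s_0$. Thresholds for relaxations of separability are studied e.g. in~\cite{Aubrun,LM}.

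One expects a larger environment to make separability more likely. Whether $s\mapsto p_d(s)$ is indeed non-decreasing was left open in~\cite{ASY}, see also~\cite[Ch.~10]{ABMB}. Concentration estimates do not compare two neighboring values of $s$. The natural coupling does not do so either, because enlarging the environment mixes in a pure state that is almost surely entangled.

This paper answers the question for all large $d$ and all $s\geq d^2$, which is the entire range where the induced state has full rank. With $\Phi$ the standard normal distribution function, we prove that
\begin{equation}\label{eq:intro}
\frac{\mathrm{d}}{\mathrm{d}s}\,\Phi^{-1}\big(p_d(s)\big)\geq\frac{c}{\sqrt{s}}
\end{equation}
for an absolute constant $c>0$. Two cases are not covered. One is that of small $d$, and the dimension from which~\eqref{eq:intro} holds is not computed. The other consists of the $2d-2$ rank-deficient values $(d-1)^2<s<d^2$. For $s\leq(d-1)^2$ there is nothing to prove, since the range of the state almost surely contains no product vector and $p_d(s)=0$.

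The derivative of $p_d$ is a covariance with a linear statistic of the Laguerre ensemble. Well below the threshold, its sign follows from a bound on the isotropic constant of the set of separable states. Elsewhere, we move the eigenvalues along an explicit vector field that nearly reproduces the change of $s$, and we compute the flux of this field through the boundary of the separable cone. The linear part of the field always carries states into the cone. The difficulty lies in the nonlinear part. Near the threshold, its Hilbert--Schmidt norm is not small compared with the inradius of the cone. Moreover, it must be controlled on a boundary whose total weight may be exponentially small. We therefore measure it in the gauge of the cone, under the law conditioned on separability.

Some ingredients are borrowed. Integration by parts along spectral vector fields and approximate transport are standard in random matrix theory~\cite{Johansson,BFG}. Deducing a sharp threshold from Gaussian isoperimetry follows the idea used in~\cite{TZ} for decoding errors. The independence of separability from one marginal was proved for two qubits in~\cite{LA}. The geometric estimates that we import are stated in Section~II.

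Section~II also fixes the notation. Two exact expressions for the derivative are obtained in Section~III. Inequality~\eqref{eq:intro} is proved in Section~IV and applied to the threshold in Section~V. Section~VI concludes, and three tail estimates are proved in the appendices.

\section{Preliminaries}

Throughout, $n=d^2$, and $C,c$ are positive absolute constants that may change from line to line. The space $\Hcal$ of $n\times n$ Hermitian matrices carries the Hilbert--Schmidt norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$, and $G$ is a standard Gaussian vector of $\Hcal$. Scalar functions are applied to matrices through their eigenvalues. An $L$-Lipschitz scalar function then gives an $L$-Lipschitz map of $\Hcal$.

\subsection{Induced States and Separability}

For real $s\geq n$, let $Y$ be a positive definite random matrix with density
\begin{equation}\label{eq:density}
f(Y)\propto\det(Y)^{s-n}\,\e^{-s\tr Y},
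\end{equation}
and let $\lambda_1,\dots,\lambda_n$ be its eigenvalues. For integer $s$, the matrix $sY$ is complex Wishart and $\rho=Y/\tr Y$ is the random induced state~\cite{ZS}. For every $s$, the trace is independent of $\rho$, and $s\tr Y$ is gamma distributed with shape $ns$. For $s=n$, the state $\rho$ is uniformly distributed.

Let $\Kcal\subset\Hcal$ be the closed convex cone generated by the projections onto product vectors of $\mathbb{C}^d\otimes\mathbb{C}^d$. We also write $\Kcal$ for the event $Y\in\Kcal$, and put
\begin{equation}
p=p_d(s)=\Pbb(\Kcal),\qquad m=\min(p,1-p).
\end{equation}
This event is independent of $\tr Y$. The cone and the density are invariant under conjugation by local unitaries $U_1\otimes U_2$. The only matrices fixed by all these conjugations are the multiples of $I$.

\subsection{Geometry of the Separable Cone}

The theorem of Gurvits and Barnum~\cite{GB} states that
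\begin{equation}\label{eq:GB}
I+H\in\Kcal\qquad\text{whenever }\|H\|_2\leq1.
\end{equation}
With $\Kcal^*$ the dual cone, define the gauge
\begin{equation}\label{eq:gauge}
\gamma(H)=\min\{t\in\mathbb{R}:tI-H\in\Kcal\}=\max\{\tr(AH):A\in\Kcal^*,\ \tr A=1\}.
\end{equation}
It is sublinear and satisfies $\gamma(H+tI)=\gamma(H)+t$. By~\eqref{eq:GB}, it is $1$-Lipschitz.

Let $\Scal=\{n\rho-I:\rho\text{ is a separable state}\}$. This is a convex body of dimension $D=n^2-1$, and its Minkowski functional is $H\mapsto\gamma(-H)$. In this normalization, the bound on the volume radius of the separable states from~\cite{AS06} and the bound on the mean width of their polar from~\cite{ASY} read
\begin{align}
{\rm vol}(\Scal)^{1/D}&\leq C\sqrt{d}/n,\label{eq:vol}\\
\Ebb\,\gamma(G)&\leq Cd^{3/2}\log d.\label{eq:width}
\end{align}
We also use Klartag's bound on the isotropic constant~\cite{Klartag}. If $\Sigma$ is the covariance matrix of the uniform distribution on a convex body $\Scal$ of dimension $D\geq2$, then
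\begin{equation}\label{eq:iso}
(\det\Sigma)^{1/D}\leq C\log D\cdot{\rm vol}(\Scal)^{2/D}.
\end{equation}

\subsection{Strongly Log-Concave Measures}

The Gaussian isoperimetric function is $\Jcal=\Phi'\circ\Phi^{-1}$. It satisfies
\begin{equation}\label{eq:J}
c\,m\sqrt{\log(\e/m)}\leq\Jcal(p)\leq C\,m\sqrt{\log(\e/m)}.
\end{equation}
The Hessian of $-\log f$ in the direction $H$ is $(s-n)\tr(Y^{-1}HY^{-1}H)$. Suppose that $s\geq2n$, and let $\nu$ be the law of $Y$ conditioned on a convex subset of $\{Y\leq3I\}$ of positive probability. On this set the Hessian is at least $s\|H\|_2^2/18$. By Caffarelli's contraction theorem~\cite{Caffarelli}, $\nu$ is the image of the law of $G$ under a $(5/\sqrt{s})$-Lipschitz map. This has three standard consequences.
\begin{enumerate}
\item[(C1)] If $g$ is real-valued and $L$-Lipschitz on the support of $\nu$, then $\nu(g\geq\Ebb_\nu g+t)\leq\e^{-cst^2/L^2}$ for $t>0$, see~\cite{Ledoux}. Integrating this bound for $\pm g$ gives $|\Cov_\nu(\one_E,g)|\leq CL\Jcal(\nu(E))/\sqrt{s}$ for every event $E$.
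\item[(C2)] The outer Minkowski content of a Borel set $E$ with respect to $\nu$ is at least $c\sqrt{s}\,\Jcal(\nu(E))$, see~\cite{Ledoux}.
\item[(C3)] If $h:\Hcal\to\Hcal$ is $L$-Lipschitz and $N$ is the support function of a compact set, then
\[
\Ebb_\nu N\big(h(Y)-\Ebb_\nu h(Y)\big)\leq CL\,\Ebb N(G)/\sqrt{s}.
\]
This is Talagrand's comparison theorem for subgaussian processes~\cite{Talagrand}, whose hypothesis is (C1) for the functions $\tr(Ah(Y))$.
\end{enumerate}
The constants do not depend on the probability of the conditioning set.

\section{Exact Formulations of the Derivative}

\subsection{Covariance with a Linear Statistic}

Let
\begin{equation}
\varphi(\lambda)=\lambda-1-\log\lambda\geq0.
\end{equation}
The density~\eqref{eq:density} is proportional to $\det(Y)^{-n}\e^{-s\tr\varphi(Y)}$. Differentiating in $s$ gives
\begin{equation}\label{eq:cov}
p'=-\Cov\big(\one_\Kcal,\tr\varphi(Y)\big).
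\end{equation}
Put $\Lambda=\tr\varphi(n\rho)=-\log\det(n\rho)$. Then $\tr\varphi(Y)=\Lambda+n\varphi(\tr Y/n)$, and the last term is independent of $\Kcal$. Hence
\begin{equation}\label{eq:logder}
p'/p=\Ebb\Lambda-\Ebb[\Lambda\mid\Kcal].
\end{equation}

\subsection{Integral over the Boundary}

In the rest of this section, $s\geq n+2$. At almost every $Y\in\partial\Kcal$ there is an inward unit normal $A$. Since $\Kcal$ is a convex cone, $A\in\Kcal^*$ and $\tr(AY)=0$. Applying~\eqref{eq:GB} to $H=-A$ gives $\tr A\geq1$. With $\mathrm{d}S$ the surface measure, define
\begin{equation}\label{eq:omega}
\mathrm{d}\omega=\tr(A)\,f\dd S,\qquad F=\omega(\partial\Kcal)\geq\int_{\partial\Kcal}f\dd S.
\end{equation}

We use the following smooth functions of positive arguments:
\begin{align}
w(\lambda)&=\frac{\varphi(\lambda)}{\lambda-1}=1-\int_0^1\frac{\mathrm{d}\tau}{1-\tau+\tau\lambda},\\
u(\lambda)&=2\lambda w(\lambda)-(\lambda-1)=\lambda+1-\frac{2\lambda\log\lambda}{\lambda-1},\\
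k(x,y)&=\frac{x+y}{2}\,\frac{w(x)-w(y)}{x-y}=\frac12\int_0^1\frac{\tau(x+y)\dd\tau}{(1-\tau+\tau x)(1-\tau+\tau y)}.
\end{align}
The logarithmic mean $(\lambda-1)/\log\lambda$ lies between $\sqrt{\lambda}$ and $(\lambda+1)/2$. Since $\varphi(\lambda)-u(\lambda)=(\lambda+1)\log\lambda/(\lambda-1)-2$, this yields
\begin{equation}\label{eq:uphi}
0\leq u\leq\varphi.
\end{equation}
The integral form of $k$ shows that $0\leq2k(x,y)\leq\max(1,1/x)+\max(1,1/y)$. Therefore
\begin{equation}\label{eq:Theta}
\Theta=\sum_{i,j=1}^nk(\lambda_i,\lambda_j)\quad\text{and}\quad M=n+\tr Y+\tr Y^{-1}\quad\text{satisfy}\quad0\leq\Theta\leq nM.
\end{equation}

\begin{lemma}\label{lem:flux}
One has
\begin{align}
sp'&=\frac12\int_{\partial\Kcal}\big(\tr A-\tr(A\,u(Y))\big)f\dd S-\Cov(\one_\Kcal,\Theta)\label{eq:exact}\\
&\geq\frac12\int\big(1-\gamma(u(Y))\big)\dd\omega-\Cov(\one_\Kcal,\Theta).\label{eq:flux}
\end{align}
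\end{lemma}

\begin{IEEEproof}
Let $v(\lambda)=\lambda w(\lambda)$, and consider the vector field $V=v(Y)$ on the positive definite cone. In an eigenbasis of $Y$, its differential multiplies each matrix entry by a divided difference of $v$. Thus
\[
\operatorname{div}V=\sum_{i,j}\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}=\Theta+n\tr w(Y).
\]
Furthermore, $\nabla\log f=(s-n)Y^{-1}-sI$, so that $\tr(V\nabla\log f)=-n\tr w(Y)-s\tr\varphi(Y)$. It follows that
\[
\operatorname{div}(fV)=\big(\Theta-s\tr\varphi(Y)\big)f.
\]
The field $fV$, extended by zero, is locally Lipschitz because $s\geq n+2$, and it decays exponentially. The divergence theorem on $\Hcal$ shows that $\Theta-s\tr\varphi(Y)$ has mean zero. The divergence theorem on $\Kcal$, together with~\eqref{eq:cov}, then gives
\[
\Cov(\one_\Kcal,\Theta)+sp'=-\int_{\partial\Kcal}\tr(AV)f\dd S.
\]
Inserting $2V=Y-I+u(Y)$ and $\tr(AY)=0$ proves~\eqref{eq:exact}. The inequality follows from~\eqref{eq:gauge}.
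\end{IEEEproof}

\subsection{From the Boundary to the Interior}

Tail estimates for the law of $Y$ are transferred to $\omega$ by a small translation.

\begin{lemma}\label{lem:shift}
The mass $F$ is finite, and for $s\geq1600$,
\begin{align}
\int\big(\gamma(u(Y))-0.8\big)_+\dd\omega&\leq\e\,ns\,\Ebb\Big[\one_\Kcal\big(\gamma(u(Y))-0.75\big)_+\Big],\label{eq:shift}\\
\Ebb[M^2\mid\Kcal]&\leq Cn^4s^2.\label{eq:M}
\end{align}
\end{lemma}

\begin{IEEEproof}
For $Y>0$ and $0\leq t\leq t_0=1/(ns)$,
\begin{equation}\label{eq:ratio}
f(Y+tI)\geq\e^{-1}f(Y)\prod_i(1+t/\lambda_i)^{s-n}\geq\e^{-1}f(Y).
\end{equation}
The map $(Y,t)\mapsto Y+tI$ is a bijection from $\partial\Kcal\times(0,\infty)$ onto the interior of $\Kcal$, with Jacobian $\tr A$. For every measurable $g\geq0$ we therefore have
\[
\Ebb[\one_\Kcal\,g(Y)]\geq\e^{-1}\int\!\!\int_0^{t_0}g(Y+tI)\dd t\dd\omega.
\]
The choice $g=1$ shows that $F$ is finite.

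The function $\lambda\log\lambda/(\lambda-1)=\int_0^1\lambda(1-\tau+\tau\lambda)^{-1}\dd\tau$ is concave and increasing, vanishes at $0$, and is at most $\sqrt\lambda$. Hence $|u(\lambda+t)-u(\lambda)|\leq2\sqrt{t}$ for $t\leq1$. A translation by $tI$ with $t\leq t_0$ thus changes $\gamma(u(Y))$ by at most $2\sqrt{nt_0}\leq0.05$. This proves~\eqref{eq:shift}.

Finally, integrate~\eqref{eq:ratio} over $\Kcal$ with $t=t_0$. As $\Kcal+t_0I\subset\Kcal$, we obtain $\Ebb[(t_0/\lambda_{\min})^2\mid\Kcal]\leq\e$. Together with $\Ebb[(\tr Y)^2\mid\Kcal]\leq2n^2$, this proves~\eqref{eq:M}.
\end{IEEEproof}

\section{Asymptotic Analysis}

\begin{theorem}\label{thm:main}
There are absolute constants $d_0$ and $c>0$ such that, for every $d\geq d_0$ and every real $s\geq d^2$,
\begin{equation}\label{eq:main}
p_d'(s)\geq\frac{c}{\sqrt{s}}\,\Jcal\big(p_d(s)\big)>0.
\end{equation}
In particular, $p_d(s+1)>p_d(s)$ for every integer $s\geq d^2$.
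\end{theorem}

Inequality~\eqref{eq:main} is the same as~\eqref{eq:intro}. Its proof occupies this section. We assume that $d$ is large, and we split the range of $s$ at
\[
s_1=d^3/\log^3d.
\]

\subsection{Small Environments via the Isotropic Constant}

Let $n\leq s\leq s_1$. We estimate the two terms of~\eqref{eq:logder}. With $\psi$ the digamma function, the Wishart and gamma integrals give
\[
\Ebb\Lambda=n\psi(ns)-n\log n-\sum_{j=0}^{n-1}\psi(s-j).
\]
Since $\log x-1/x\leq\psi(x)\leq\log x$,
\begin{equation}\label{eq:uncond}
\Ebb\Lambda\geq-\frac1s-\sum_{j=0}^{n-1}\log\Big(1-\frac js\Big)\geq\frac{n(n-1)-2}{2s}\geq\frac{n^2}{3s}.
\end{equation}

Conditionally on $\Kcal$, the matrix $X=n\rho-I$ has density proportional to $\e^{-(s-n)\Lambda}$ on $\Scal$. The derivative of $\Ebb[\Lambda\mid\Kcal]$ in $s$ is therefore minus a variance, and it suffices to bound this expectation at $s=n$. So let $X$ be uniform on $\Scal$.

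Let $\Hcal_0$ be the space of traceless Hermitian $d\times d$ matrices. Under local unitaries, the traceless part of $\Hcal$ splits into the inequivalent irreducible subspaces
\[
\Hcal_0\otimes I,\qquad I\otimes\Hcal_0,\qquad\Hcal_0\otimes\Hcal_0,
\]
of dimensions $n-1$, $n-1$ and $(n-1)^2$. Thus $X$ is centered, and its covariance is scalar on each subspace. Denote the three scalars by $a$, $a$ and $b$.

The value of $a$ is not affected by the conditioning. To see this, write $\rho\propto ZZ^\dag$ with $Z$ an $n\times n$ complex Gaussian matrix. Reshape $Z$ as a $d\times dn$ matrix whose rows are indexed by the first tensor factor. Its polar decomposition gives $Z=(W^{1/2}\otimes I)Q$, where $W$ is the first marginal of $ZZ^\dag$ and $Q$ is independent of $W$. The matrix $ZZ^\dag$ is separable if and only if $QQ^\dag$ is, while the component of $X$ in $\Hcal_0\otimes I$ depends only on $W$. Without conditioning, the covariance of $n\rho-I$ is scalar and $\Ebb\tr\rho^2=2n/(n^2+1)$, see~\cite{ZS}. Consequently $a=n/(n^2+1)$.

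By~\eqref{eq:vol} and~\eqref{eq:iso},
\[
\big(a^{2(n-1)}b^{(n-1)^2}\big)^{1/D}\leq Cn^{-3/2}\log n.
\]
The left side is a weighted geometric mean of $a$ and $b$, and $a$ exceeds the right side. Hence $b\leq Cn^{-3/2}\log n$, and
\begin{equation}\label{eq:X2}
\Ebb\|X\|_2^2\leq Cd\log d.
\end{equation}

Let $\ell\leq1$ be the smallest eigenvalue of $I+X$. We have $\varphi(\lambda)\leq(\lambda-1)^2$ for $\lambda\geq1/2$, and $\varphi(\lambda)\leq\log(1/\ell)$ for $\ell\leq\lambda<1/2$. Therefore $\Lambda\leq4\|X\|_2^2\log(\e/\ell)$. On $(1-t)\Scal$ one has $\ell\geq t$, so that $\Pbb(\ell<t)\leq Dt$. Using also $\|X\|_2\leq n$, we find
\[
\Ebb\big[\|X\|_2^2\log(\e/\ell)\big]\leq\log(\e n^4)\,\Ebb\|X\|_2^2+n^2\int_0^\infty Dn^{-4}\e^{-x}\dd x\leq Cd\log^2d.
\]
Thus $\Ebb[\Lambda\mid\Kcal]\leq Cd\log^2d$ for every $s\geq n$. Since $n^2/s\geq d\log^3d$, equations~\eqref{eq:logder} and~\eqref{eq:uncond} give
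\begin{equation}\label{eq:small}
p'\geq\frac{n^2}{4s}\,p,\qquad n\leq s\leq s_1.
\end{equation}
In particular $p\geq p_d(n)\geq n^{-D}$, by~\eqref{eq:GB} and the bound $\|n\rho-I\|_2\leq n$, which holds for all states. Then~\eqref{eq:J} gives $\Jcal(p)\leq Cpn\sqrt{\log n}$. As $s\leq n^2/\log n$, inequality~\eqref{eq:small} implies~\eqref{eq:main}.

\subsection{Large Environments and Outlying Eigenvalues}

From now on $s\geq s_1$. All estimates are uniform in $s$, and $o(1)$ refers to $d\to\infty$. Put
\begin{equation}
\eta=n^{-1/8},\qquad\Xi=\sum_{i:\,|\lambda_i-1|>\eta}\varphi(\lambda_i),\qquad\Ecal=\{\Xi>0.7\}.
\end{equation}

\begin{lemma}\label{lem:tails}
For large $d$ and all $s\geq s_1$,
\begin{align}
\Ebb\,\e^{0.99s\Xi}&\leq\e,\label{eq:tailA}\\
\Pbb\big(\|Y-I\|>\eta\mid\Kcal\big)&\leq\e^{-cs\eta^2},\label{eq:tailB}\\
1-p&\geq\e^{-0.51s}.\label{eq:tailC}
\end{align}
\end{lemma}

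The proofs are in Appendices~\ref{app:A}, \ref{app:B} and~\ref{app:C}. The level $0.7$ is chosen above $0.51$, so that $\Ecal$ is much rarer than entanglement. It is chosen below $1$, so that outside $\Ecal$ the outliers cannot change the sign of the integrand in~\eqref{eq:flux}.

We claim that
\begin{equation}\label{eq:negl}
\Ebb[\one_{\Kcal\cap\Ecal}M]+p\,\Ebb[\one_\Ecal M]+p\,\e^{-s}\leq s^{-10}m.
\end{equation}
Indeed, $\lambda+1/\lambda\leq C\e^{\varphi(\lambda)}$, so that $M\leq Cn\e^{\Xi}$. By~\eqref{eq:tailA},
\[
\Ebb[\one_\Ecal M]\leq Cn\,\e^{-0.7(0.99s-1)}\leq\e^{-0.68s}.
\]
If $p\geq1/2$, the claim now follows from~\eqref{eq:tailC}. If $p<1/2$, then $m=p$, and only the first term of~\eqref{eq:negl} needs an argument. By the Cauchy--Schwarz inequality, \eqref{eq:M} and~\eqref{eq:tailB}, this term is at most $Cpn^2s\,\e^{-cs\eta^2}$. This is sufficient because $s\eta^2\geq s^{3/4}$.

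\subsection{The Boundary Term}

Let $u_0$ be the continuous function that equals $u$ on $[1-\eta,1+\eta]$ and is constant on each side of this interval. By~\eqref{eq:uphi}, $u(1)=u'(1)=0$. Hence $u_0$ is $C\eta$-Lipschitz and $0\leq u_0\leq C\eta^2$. Outside the interval, both $u$ and $u_0$ lie between $0$ and $\varphi$. Since $\gamma$ is $1$-Lipschitz,
\begin{equation}\label{eq:split}
\gamma(u(Y))\leq\gamma(u_0(Y))+\Xi.
\end{equation}

Let $\nu_1$ be the law of $Y$ conditioned on $\Kcal\cap\{Y\leq3I\}$. It is invariant under local unitaries, so that $\Ebb_{\nu_1}u_0(Y)$ is a multiple of $I$, with coefficient at most $C\eta^2$. By (C3) and~\eqref{eq:width},
\[
\Ebb_{\nu_1}\gamma(u_0(Y))\leq C\eta^2+C\eta\,\frac{d^{3/2}\log d}{\sqrt{s}}\leq C\eta\log^{5/2}d=o(1).
\]
Then (C1) gives
\[
\nu_1\big(\gamma(u_0(Y))>0.05\big)\leq\e^{-cs/\eta^2}\leq\e^{-s}.
\]
We always have $\gamma(u_0(Y))\leq\sqrt{n}$ and $\Xi\leq M$. Moreover $Y\leq3I$ outside $\Ecal$, because $\varphi(3)>0.7$. It follows from~\eqref{eq:split} that
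\[
\Ebb\Big[\one_\Kcal\big(\gamma(u(Y))-0.75\big)_+\Big]\leq\sqrt{n}\,\big(p\,\e^{-s}+\Pbb(\Kcal\cap\Ecal)\big)+\Ebb[\one_{\Kcal\cap\Ecal}M].
\]
Combining this with~\eqref{eq:shift} and~\eqref{eq:negl}, we obtain
\begin{equation}\label{eq:boundary}
\int\big(1-\gamma(u(Y))\big)\dd\omega\geq0.2\,F-s^{-5}m.
\end{equation}

To bound $F$ from below, consider the compact convex set
\[
\Bcal=\big\{Y:\ I/5\leq Y\leq3I,\ \ \|Y-I\|_2\leq2\eta\sqrt{n}\big\}.
\]
Its complement is contained in $\Ecal$. Indeed, outside $\Ecal$ all eigenvalues lie in $[1/5,3]$, where $(\lambda-1)^2\leq C\varphi(\lambda)$, and therefore $\|Y-I\|_2^2\leq n\eta^2+C$.

Let $\nu_2$ be the law of $Y$ conditioned on $\Bcal$. By~\eqref{eq:negl},
\[
|\nu_2(\Kcal)-p|=\frac{|p\,\Pbb(\Bcal^c)-\Pbb(\Kcal\setminus\Bcal)|}{\Pbb(\Bcal)}\leq2s^{-10}m.
\]
Thus $\Jcal(\nu_2(\Kcal))$ and $\Jcal(p)$ agree up to constant factors. Since $\Kcal$ is convex and $f$ is continuous, the Minkowski content of $\Kcal$ with respect to $\nu_2$ is at most $\Pbb(\Bcal)^{-1}\int_{\partial\Kcal}f\dd S$. By~\eqref{eq:omega} and (C2),
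\begin{equation}\label{eq:F}
F\geq c\sqrt{s}\,\Jcal(p).
\end{equation}

\subsection{The Remainder Term}

Because $\tr Y$ is independent of $\Kcal$, the covariance in~\eqref{eq:flux} does not change if $\Theta$ is replaced by
\[
\Theta_0=\Theta-2n\,\partial_1k(1,1)\tr Y.
\]
By~\eqref{eq:Theta}, $|\Theta_0|\leq CnM$. The kernel $k$ is symmetric and smooth on $[1/5,3]^2$, so that on $\Bcal$
\[
\Big|\frac{\partial\Theta_0}{\partial\lambda_i}\Big|=2\Big|\sum_j\big(\partial_1k(\lambda_i,\lambda_j)-\partial_1k(1,1)\big)\Big|\leq C\sum_j\big(|\lambda_i-1|+|\lambda_j-1|\big).
\]
These partial derivatives are the eigenvalues of $\nabla\Theta_0$. Hence $\|\nabla\Theta_0\|_2\leq Cn\|Y-I\|_2\leq C\eta d^3$ on $\Bcal$. By (C1),
\[
|\Cov_{\nu_2}(\one_\Kcal,\Theta_0)|\leq\frac{C\eta d^3}{\sqrt{s}}\,\Jcal(p)\leq C\eta\log^3d\cdot\sqrt{s}\,\Jcal(p).
\]
Let $\theta=\Ebb_{\nu_2}\Theta_0$, which satisfies $|\theta|\leq Cn^2\leq CnM$. Then
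\[
\Cov(\one_\Kcal,\Theta_0)=\Pbb(\Bcal)\Cov_{\nu_2}(\one_\Kcal,\Theta_0)+\Ebb\big[\one_{\Bcal^c}(\one_\Kcal-p)(\Theta_0-\theta)\big].
\]
By~\eqref{eq:negl}, the last term is at most $Cns^{-10}m$ in absolute value. As $m\leq C\Jcal(p)$, we conclude that
\begin{equation}\label{eq:rem}
|\Cov(\one_\Kcal,\Theta)|=o(1)\,\sqrt{s}\,\Jcal(p).
\end{equation}

Inserting~\eqref{eq:boundary}, \eqref{eq:F} and~\eqref{eq:rem} into~\eqref{eq:flux} yields
\[
sp'\geq\big(c-o(1)\big)\sqrt{s}\,\Jcal(p),\qquad s\geq s_1.
\]
Together with Section~IV-A, this completes the proof of Theorem~\ref{thm:main}.

\section{Application to the Entanglement Threshold}

For large $d$, the threshold theorem of~\cite{ASY} gives $p_d(d^2)<1/2$, and $p_d(s)>1/2$ for large $s$. By Theorem~\ref{thm:main}, there is a unique real $s_*=s_*(d)\geq d^2$ with $p_d(s_*)=1/2$. The same two results show that $s_*/s_0\to1$, so that $cd^3\leq s_*\leq Cd^3\log^2d$. Integrating~\eqref{eq:intro} from $s_*$ gives the following.

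\begin{corollary}
There is an absolute constant $c>0$ such that, for all large $d$,
\begin{align}
p_d(s)&\leq\Phi\big(-c(\sqrt{s_*}-\sqrt{s})\big),&&d^2\leq s\leq s_*,\\
1-p_d(s)&\leq\Phi\big(-c(\sqrt{s}-\sqrt{s_*})\big),&&s\geq s_*.\label{eq:upper}
\end{align}
In particular, for fixed $\delta\in(0,1/2)$, the values $s\geq d^2$ with $\delta\leq p_d(s)\leq1-\delta$ form an interval of length $O(\sqrt{s_*})=O(d^{3/2}\log d)$.
\end{corollary}

The theorem of~\cite{ASY} confines these values to a window of length $o(s_*)$. The corollary replaces this by the square root of the threshold, and it gives tail bounds inside the window as well. The order $s$ of the exponent in~\eqref{eq:upper} is optimal for $s\geq2s_*$, in view of~\eqref{eq:tailC}. For the same reason, the power $s^{-1/2}$ in~\eqref{eq:main} cannot be replaced by a larger one. We do not claim that the length of the window is optimal.

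\section{Conclusion}

We proved that, in large local dimension, a full-rank random induced state becomes strictly more likely to be separable as its environment grows. The derivative of the probability was written both as a covariance with the log-determinant and as a flux through the boundary of the separable cone. The first form settles small environments. The second form covers the threshold and everything beyond it, and it leads to a transition window of square-root size.

The monotonicity question is not settled here in full. Small $d$ is out of reach of our estimates, which all use a large parameter. For $(d-1)^2<s<d^2$, the state lies on the boundary of the positive cone and has no log-concave density, so a different argument is needed.

\appendices

\section{Proof of the Outlier Bound~\eqref{eq:tailA}}\label{app:A}

The eigenvalues of $Y$ form a determinantal process whose kernel is the Christoffel--Darboux kernel of the weight $\varpi(\lambda)=\lambda^{-n}\e^{-s\varphi(\lambda)}$, see e.g.~\cite{AGZ}. Its one-point density is
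\[
R(\lambda)=\varpi(\lambda)\max_{\deg q<n}\frac{q(\lambda)^2}{\int_0^\infty q^2\varpi}.
\]
On the interval $J=[1,1+s^{-1/2}]$ one has $\varpi\geq2^{-n}\e^{-1/2}$. Expand $q$ in the Legendre polynomials of $J$, and use $|P_j(z)|\leq(2\max(1,|z|))^j$ with $z=2\sqrt{s}(\lambda-1)-1$. This gives
\[
q(\lambda)^2\leq n^2\sqrt{s}\,\big(6\sqrt{s}(1+\lambda)\big)^{2n}\int_Jq^2.
\]
Since $(1+\lambda)^2/\lambda\leq C\e^{\varphi(\lambda)}$, it follows that
\[
R(\lambda)\leq(Cs)^{2n}\e^{-(s-n)\varphi(\lambda)}.
\]
For $|\lambda-1|>\eta$ one has $\varphi(\lambda)\geq\eta^2/4$. Moreover $n\log s=o(s\eta^2)$, uniformly in $s\geq s_1$. Hence $R(\lambda)\leq\e^{-0.995s\varphi(\lambda)}$ for such $\lambda$.

By Hadamard's inequality, each correlation function is at most the product of the one-point densities. Expanding the product therefore gives $\Ebb\prod_i(1+g(\lambda_i))\leq\exp\int gR$ for every $g\geq0$. Take $g=\e^{0.99s\varphi}-1$ on $\{|\lambda-1|>\eta\}$, and $g=0$ elsewhere. Then
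\[
\log\Ebb\,\e^{0.99s\Xi}\leq\int_0^\infty\e^{-0.005s\varphi(\lambda)}\dd\lambda\leq1.
\]

\section{Proof of the Conditional Bound~\eqref{eq:tailB}}\label{app:B}

Let $\nu_1$ again be the law of $Y$ conditioned on $\Kcal\cap\{Y\leq3I\}$. By invariance, $\Ebb_{\nu_1}Y=\beta I$. For fixed $\rho$, the condition $Y\leq3I$ truncates $\tr Y$ from above. Since $\Ebb\tr Y=n$, we get $\beta\leq1$.

Apply (C3) to the operator norm, for which $\Ebb\|G\|\leq C\sqrt{n}$. This gives $\Ebb_{\nu_1}\|Y-\beta I\|\leq C\sqrt{n/s}=o(\eta)$. By (C1),
\begin{equation}\label{eq:beta}
\nu_1\big(\|Y-\beta I\|>\eta/4\big)\leq\epsilon,\qquad\text{where }\epsilon=\e^{-cs\eta^2}.
\end{equation}

It remains to remove the truncation. The density $f\one_\Kcal$ is log-concave. By Pr\'ekopa's theorem, the function $r(t)=\Pbb(Y\leq tI\mid\Kcal)$ is log-concave too. From~\eqref{eq:beta} and $\beta\leq1$ we have $r(2)\geq(1-\epsilon)r(3)$, and therefore
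\[
r(3)\geq(1-\epsilon)^{2n}\,r(2n).
\]
The trace is independent of $\Kcal$, so that $r(2n)\geq\Pbb(\tr Y\leq2n)\geq1-\e^{-cns}$. Together with~\eqref{eq:beta} and $s\eta^2\geq n$, this yields
\[
\Pbb\big(\|Y-\beta I\|>\eta/4\mid\Kcal\big)\leq(2n+1)\epsilon+\e^{-cns}\leq\e^{-cs\eta^2},
\]
with a smaller constant $c$ on the right. Finally, conditionally on $\Kcal$, the variable $\tr Y/n$ has mean $1$ and variance $1/(ns)$. With positive probability it is thus within $\eta/4$ of both $1$ and $\beta$. Hence $|\beta-1|\leq\eta/2$, and~\eqref{eq:tailB} follows.

\section{Proof of the Entanglement Bound~\eqref{eq:tailC}}\label{app:C}

Let $\Pi_+$ and $\Pi_-$ be the projections onto the symmetric and antisymmetric subspaces of $\mathbb{C}^d\otimes\mathbb{C}^d$, which have dimensions $(n\pm d)/2$. The expectation of $\Pi_+-\Pi_-$ in a product vector $x\otimes y$ is $|\langle x,y\rangle|^2\geq0$. Hence $\rho$ is entangled whenever $\tr(\Pi_+\rho)<1/2$.

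The Laplace transform of~\eqref{eq:density} is $\Ebb\,\e^{s\tr(BY)}=\det(I-B)^{-s}$ for $B<I$. It shows that $s\tr(\Pi_\pm Y)$ are independent gamma variables with shapes $s(n\pm d)/2$. Thus $\tr(\Pi_+\rho)$ is beta distributed with parameters $ns\alpha$ and $ns(1-\alpha)$, where $\alpha=(1+1/d)/2$. By Stirling's formula, its density at $x$ is at least $\e^{-ns\Delta(x)}$, with
\[
\Delta(x)=\alpha\log\frac{\alpha}{x}+(1-\alpha)\log\frac{1-\alpha}{1-x}.
\]
We have $\Delta(1/2)=(1+o(1))/(2n)$, and $\Delta'$ is bounded near $1/2$. Integrating over $[1/2-1/(ns),\,1/2]$ gives
\[
1-p\geq\frac{c}{ns}\,\e^{-(1/2+o(1))s}\geq\e^{-0.51s}.
\]

\end{document}
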